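\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\ka}{\kappa}
\newcommand{\R}{\mathbb R}
\newcommand{\pA}{\mathbf A}\newcommand{\pB}{\mathbf B}\newcommand{\pC}{\mathbf C}
\newcommand{\la}{\mathbf a}\newcommand{\lb}{\mathbf b}\newcommand{\lc}{\mathbf c}

\begin{document}

\begin{center}
{\LARGE\bf Trigonometry of spacetimes by cancellation:\\[0.15cm]
a short proof of the basic identity\\[0.15cm]
in the nine Cayley--Klein planes}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Herranz, Ortega and Santander condensed the trigonometry of the nine real
Cayley--Klein planes into one group equation, the \emph{basic trigonometric
identity}. We prove it by cancellation. Points and lines are cosets in the
group of motions, and a point lying on a line shares exactly one group element
with it. A triangle therefore supplies six group elements, and the six factors
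of the identity are their successive quotients. The point loop and line loop
equations, and their equivalence with the identity, follow by moving brackets
in products of the same elements. The argument is the same for every curvature
and signature. It includes the galilean plane, where one step of the original
derivation fails because the group has a centre.
\end{abstract}

\section*{Contents}
\noindent 1. Introduction\\
2. Cayley--Klein planes as spaces of cosets\\
\indent 2.1. The groups of motions\\
\indent 2.2. Points, lines and frames\\
3. The six frames of a triangular loop\\
\indent 3.1. The basic trigonometric identity\\
\indent 3.2. The loop equations\\
4. The equations of trigonometry in the nine planes\\
\indent 4.1. The cosine theorems for a vanishing label\\
\indent 4.2. Some historical comments\\
5. Concluding remarks\\
Appendix: The compatibility conditions and the galilean plane\\
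References

\section{Introduction}

The sphere, the euclidean plane and the hyperbolic plane belong to a family of
nine geometries, whose other members are the two-dimensional anti-de Sitter,
minkowskian, de Sitter, galilean and two Newton--Hooke spacetimes
\cite{Yaglom}. Herranz, Ortega and Santander \cite{HOS} showed that in all of
them the sides $a,b,c$ and angles $A,B,C$ of a triangle satisfy
\[
e^{-aP}e^{CJ}e^{bP}e^{-AJ}e^{cP}e^{BJ}=1 ,
\]
where $P$ generates the translations along a fixed line and $J$ the rotations
about a fixed point of that line. This is their Theorem 1. Their Theorem 2
gives six equivalent \emph{loop equations}. The cosine, sine and dual cosine
laws are matrix entries of the identity.

The proof in \cite{HOS} works with six generators attached to the sides and
vertices of the triangle. Repeated conjugation shows that a certain product
commutes with two of them, and a claim about centralizers then yields the loop
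equations. Finally the generators are expanded as nested conjugates of $P$ and
$J$ and substituted into those equations. The same paper sketches a shortcut,
described there as heuristic: a product of six motions of the triangle fixes a
point and a line through it, so it should be trivial. This is the shortest
earlier argument we know for the identity in all nine planes. It still needs
the nested substitution, and it does not give the loop equations.

Our aim is a proof that needs none of these computations. We keep the idea
behind the shortcut, that a point and an oriented line through it determine a
motion, and use it to attach a group element $g_i$ to each of the six
incidences of the triangle. The factors in the identity are then the quotients
$g_i^{-1}g_{i+1}$, and their product cancels. The factors in the loop equations
are the quotients $g_{i+1}g_i^{-1}$. The only fact about the nine groups that
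we need is that a nontrivial translation along a line is never a rotation about
one of its points.

Both devices used here are old. The description of incidence by intersecting
cosets goes back to Tits (see \cite[\S1.4]{Kramer}), and multiplying changes of
frame around a closed chain is the method of Denavit and Hartenberg \cite{DH}
for linkages. What we contribute is the resulting proof of the two theorems
of \cite{HOS}. Related work is discussed in Section 4.2.

Section 2 gives the definitions and the one lemma required, and Section 3
proves both theorems. Section 4 reads off the scalar laws. The Appendix compares
our definition of sides and angles with the implicit one in \cite{HOS} and
explains the galilean difficulty. No result of \cite{HOS} is assumed.

\section{Cayley--Klein planes as spaces of cosets}

\subsection{The groups of motions}

Fix any real numbers $\ka_1,\ka_2$. The plane will have curvature $\ka_1$ and
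metric of signature ${\rm diag}(1,\ka_2)$, so the nine geometries correspond to
the nine choices of signs. Put
\begin{equation}
P=\begin{pmatrix}0&-\ka_1&0\\1&0&0\\0&0&0\end{pmatrix},\qquad
J=\begin{pmatrix}0&0&0\\0&0&-\ka_2\\0&1&0\end{pmatrix},\qquad P_2=[J,P].
\end{equation}
Then $[J,P_2]=-\ka_2P$ and $[P,P_2]=\ka_1J$. The group of motions
$G=SO_{\ka_1,\ka_2}(3)$ is the connected matrix group with this Lie algebra.
With the labelled cosine and sine
\[
C_\ka(t)=\sum_{n\ge0}\frac{(-\ka)^nt^{2n}}{(2n)!},\qquad
S_\ka(t)=\sum_{n\ge0}\frac{(-\ka)^nt^{2n+1}}{(2n+1)!},
\]
we have
\begin{equation}\label{exp}
e^{tP}=\begin{pmatrix}C_{\ka_1}(t)&-\ka_1S_{\ka_1}(t)&0\\
S_{\ka_1}(t)&C_{\ka_1}(t)&0\\0&0&1\end{pmatrix},\quad
e^{tJ}=\begin{pmatrix}1&0&0\\0&C_{\ka_2}(t)&-\ka_2S_{\ka_2}(t)\\
0&S_{\ka_2}(t)&C_{\ka_2}(t)\end{pmatrix}.
\end{equation}

\subsection{Points, lines and frames}

Let $H=e^{\R J}$ and $K=e^{\R P}$. As in \cite{HOS}, the \emph{points} are the
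cosets $gH$ and the \emph{lines} are the cosets $gK$, with $G$ acting on the
left. These are the oriented lines of the first kind; for $\ka_2\le0$ they are
the future-directed time-like lines. The line $gK$ is traced out by the unit
speed geodesic $t\mapsto ge^{tP}H$. Thus a point lies on a line precisely when
the two cosets meet as subsets of $G$.

The rotations about a point $X$ and the translations along a line $l$ are
generated by
\[
J_X=gJg^{-1}\quad(g\in X),\qquad P_l=gPg^{-1}\quad(g\in l).
\]
The choice of $g$ is immaterial, since $H$ commutes with $J$ and $K$ with $P$.
The parameter $t$ is an angle (or rapidity) in $e^{tJ_X}$ and a length (or
proper time) in $e^{tP_l}$.

\medskip\noindent
{\bf Lemma.} If the point $X$ lies on the line $l$, then $X\cap l$ consists of
one element of $G$, the \emph{frame} $[X,l]$. For all real $t$,
\begin{equation}\label{step}
[X,e^{tJ_X}l]=[X,l]\,e^{tJ},\qquad [e^{tP_l}X,l]=[X,l]\,e^{tP}.
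\end{equation}

\noindent{\em Proof.}
By (\ref{exp}), elements of $H$ have first column $(1,0,0)^T$, and the only
element of $K$ with this first column is $1$. Hence $H\cap K=\{1\}$, and if
$g\in X\cap l$ then $X\cap l=gH\cap gK=\{g\}$. The element
$ge^{tJ}=e^{tJ_X}g$ belongs to both $X$ and $e^{tJ_X}l$. The element
$ge^{tP}=e^{tP_l}g$ belongs to both $l$ and $e^{tP_l}X$. \hfill$\square$

\section{The six frames of a triangular loop}

A \emph{triangular loop} consists of points $\pA,\pB,\pC$ and lines
$\la,\lb,\lc$, with $\la$ through $\pB,\pC$, with $\lb$ through $\pC,\pA$, and
with $\lc$ through $\pA,\pB$. Write $J_A,J_B,J_C$ and $P_a,P_b,P_c$ for their
generators. The \emph{sides} $a,b,c$ measure the translations from vertex to
vertex, and the \emph{angles} $A,B,C$ measure the rotations from line to line:
\begin{equation}\label{def}
\begin{array}{lll}
\pA=e^{bP_b}\pC,\quad&\pB=e^{cP_c}\pA,\quad&\pC=e^{-aP_a}\pB,\\[2pt]
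\lb=e^{CJ_C}\la,&\lc=e^{-AJ_A}\lb,&\la=e^{BJ_B}\lc .
\end{array}
\end{equation}
The signs are those of \cite{HOS}. In the usual picture, $a$ is the direct path
from $\pC$ to $\pB$, the angles $B,C$ are interior and $A$ is exterior. We allow
any real numbers satisfying (\ref{def}), so the loop may be degenerate and its
sides may wind around closed geodesics.

\subsection{The basic trigonometric identity}

The six incidences of the loop give six frames:
\[
\begin{array}{lll}
g_1=[\pC,\la],\quad& g_2=[\pC,\lb],\quad& g_3=[\pA,\lb],\\[2pt]
g_4=[\pA,\lc],& g_5=[\pB,\lc],& g_6=[\pB,\la].
\end{array}
\]
Consecutive frames share either their point or their line, so (\ref{step}) and
(\ref{def}) give
\begin{gather}
g_2=g_1e^{CJ},\quad g_3=g_2e^{bP},\quad g_4=g_3e^{-AJ},\quad
g_5=g_4e^{cP},\quad g_6=g_5e^{BJ},\label{chain}\\
g_1=g_6e^{-aP}.\label{close}
\end{gather}

\medskip\noindent
{\bf Theorem 1.} For all $\ka_1,\ka_2$, every triangular loop satisfies
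\begin{equation}\label{basic}
e^{-aP}e^{CJ}e^{bP}e^{-AJ}e^{cP}e^{BJ}=1 .
\end{equation}
The same holds with $P_l,J_O$ in place of $P,J$, for any line $l$ and any point
$O$ on it.

\medskip\noindent{\em Proof.}
By (\ref{chain}) and (\ref{close}), the left side of (\ref{basic}) is
\[
(g_6^{-1}g_1)(g_1^{-1}g_2)(g_2^{-1}g_3)(g_3^{-1}g_4)(g_4^{-1}g_5)(g_5^{-1}g_6)=1 .
\]
For the last assertion, conjugate by $[O,l]$. \hfill$\square$

\medskip
The opposite sign convention for translations, which \cite{HOS} also permits,
makes no difference: conjugation by ${\rm diag}(1,-1,-1)$ fixes $J$ and changes
$P$ to $-P$.

\subsection{The loop equations}

Define the \emph{angular excess} $\Delta=-A+B+C$ and the \emph{lateral excess}
$\delta=-a+b+c$.

To speak of equivalent equations we must allow data that might fail them. So
let $a,b,c,A,B,C$ now be arbitrary real numbers, choose any $g_1\in G$, and
define $g_2,\dots,g_6$ by (\ref{chain}). For this \emph{open chain}, the
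identity (\ref{basic}) says exactly that the closing condition (\ref{close})
holds. The chain has points and lines
\begin{equation}\label{open}
\begin{array}{lll}
\pC=g_1H,\quad&\pA=g_3H,\quad&\pB=g_5H,\\[2pt]
\la=g_1K,&\lb=g_2K,&\lc=g_4K,
\end{array}
\end{equation}
and we name their generators as before. Multiplying each relation in
(\ref{chain}) on the right by the inverse of the earlier frame gives
\begin{equation}\label{left}
\begin{array}{lll}
g_2g_1^{-1}=e^{CJ_C},\quad&g_4g_3^{-1}=e^{-AJ_A},\quad&g_6g_5^{-1}=e^{BJ_B},\\[2pt]
g_3g_2^{-1}=e^{bP_b},&g_5g_4^{-1}=e^{cP_c}.&
\end{array}
\end{equation}
In particular $P_b,J_A,P_c,J_B$ are the successive conjugates of $P_a,J_C$ used
in \cite[\S3.2]{HOS}.

\medskip\noindent
{\bf Theorem 2.} Every triangular loop satisfies the \emph{point loop
equations} (left) and the \emph{line loop equations} (right):
\begin{equation}\label{loops}
\begin{array}{ll}
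e^{cP_c}e^{bP_b}e^{-aP_a}=e^{-\Delta J_B},\qquad&
e^{BJ_B}e^{-AJ_A}e^{CJ_C}=e^{-\delta P_a},\\[2pt]
e^{bP_b}e^{-aP_a}e^{cP_c}=e^{-\Delta J_A},&
e^{CJ_C}e^{BJ_B}e^{-AJ_A}=e^{-\delta P_b},\\[2pt]
e^{-aP_a}e^{cP_c}e^{bP_b}=e^{-\Delta J_C},&
e^{-AJ_A}e^{CJ_C}e^{BJ_B}=e^{-\delta P_c}.
\end{array}
\end{equation}
For an arbitrary open chain, each one of these six equations is equivalent to
(\ref{basic}).

\medskip\noindent{\em Proof.}
Insert (\ref{left}), move the brackets, and use (\ref{chain}). The two sides of
the first point loop equation are
\begin{align*}
e^{cP_c}e^{bP_b}e^{-aP_a}
 &=g_5(g_4^{-1}g_3)(g_2^{-1}g_1)e^{-aP}g_1^{-1}
  =g_5e^{(A-C)J}\,(g_1e^{aP})^{-1},\\
e^{-\Delta J_B}&=g_5e^{(A-C)J}e^{-BJ}g_5^{-1}=g_5e^{(A-C)J}\,g_6^{-1}.
\end{align*}
The two sides of the first line loop equation are
\begin{align*}
e^{BJ_B}e^{-AJ_A}e^{CJ_C}
 &=g_6(g_5^{-1}g_4)(g_3^{-1}g_2)g_1^{-1}=g_6\,e^{-(b+c)P}g_1^{-1},\\
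e^{-\delta P_a}&=(g_1e^{aP})\,e^{-(b+c)P}g_1^{-1}.
\end{align*}
In both cases equality means $g_6=g_1e^{aP}$, which is (\ref{close}). The other
equations are conjugates of these two. To go down the left column of
(\ref{loops}), conjugate by $e^{-cP_c}$ and then by $e^{-bP_b}$; these motions
carry $\pB$ to $\pA$ and $\pA$ to $\pC$. To go down the right column, conjugate
by $e^{CJ_C}$ and then by $e^{-AJ_A}$; these carry $\la$ to $\lb$ and $\lb$ to
$\lc$. Finally, the frames of a triangular loop do satisfy (\ref{close}).
\hfill$\square$

\medskip
The open chain also gives the converse of Theorem 1. If six numbers satisfy
(\ref{basic}), the chain closes, and (\ref{open}) is a triangular loop with
those sides and angles. The only choice made was $g_1$, so this loop is unique
up to a motion. Every relation valid for all triangular loops is therefore a
consequence of (\ref{basic}).

\section{The equations of trigonometry in the nine planes}

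For completeness we extract the scalar laws of \cite{HOS}, in the compact
notation of that paper:
\[
(x_1,x_2,x_3)=(-a,b,c),\qquad (X_1,X_2,X_3)=(-A,B,C).
\]
For $(i,j,k)=(1,2,3)$, the identity (\ref{basic}) reads
\begin{equation}\label{split}
e^{x_iP}e^{X_kJ}e^{x_jP}=e^{-X_jJ}e^{-x_kP}e^{-X_iJ}.
\end{equation}
This holds for every permutation $(i,j,k)$. Indeed, the factors in
(\ref{basic}) can be permuted cyclically. Their order can also be reversed, by
inverting and then conjugating by ${\rm diag}(1,-1,1)$, which negates $P$ and
$J$.

Abbreviate $c_i=C_{\ka_1}(x_i)$, $s_i=S_{\ka_1}(x_i)$, $C_i=C_{\ka_2}(X_i)$ and
$S_i=S_{\ka_2}(X_i)$. Number rows and columns $0,1,2$. By (\ref{exp}), the
entries of (\ref{split}) on and below the diagonal are
\begin{equation}\label{laws}
\begin{array}{lrcl}
(0,0)\quad& c_ic_j-\ka_1s_is_jC_k&=&c_k,\\[2pt]
(2,2)& C_k&=&C_iC_j-\ka_2S_iS_jc_k,\\[2pt]
(2,0)& s_jS_k&=&s_kS_j,\\[2pt]
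(1,0)& s_ic_j+c_is_jC_k&=&-s_kC_j,\\[2pt]
(2,1)& c_jS_k&=&-S_iC_j-C_iS_jc_k,\\[2pt]
(1,1)& c_ic_jC_k-\ka_1s_is_j&=&C_iC_jc_k-\ka_2S_iS_j .
\end{array}
\end{equation}
The first three are the cosine, dual cosine and sine theorems. The next two are
the addition formulas for sides and for angles, and the last involves all six
quantities. The entries above the diagonal are multiples of those below it,
with $i$ and $j$ exchanged. The system (\ref{laws}) is self-dual: it is
unchanged when sides are exchanged with angles and $\ka_1$ with $\ka_2$.

\subsection{The cosine theorems for a vanishing label}

When $\ka_1=0$, the entry $(0,0)$ says only $1=1$. Let
$V_\ka(t)=(1-C_\ka(t))/\ka$ for $\ka\ne0$, and $V_0(t)=t^2/2$. The forms of the
cosine theorems that remain informative for all labels are
\begin{equation}\label{versed}
\begin{aligned}
V_{\ka_1}(x_k)&=V_{\ka_1}(x_i+x_j)-\ka_2\,s_is_j\,V_{\ka_2}(X_k),\\
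V_{\ka_2}(X_k)&=V_{\ka_2}(X_i+X_j)-\ka_1\,S_iS_j\,V_{\ka_1}(x_k).
\end{aligned}
\end{equation}
For $\ka_1\ne0$, the first line follows from $(0,0)$ and the addition formula
$C_{\ka_1}(x_i+x_j)=c_ic_j-\ka_1s_is_j$. For $\ka_1=0$, add the square of
$(1,0)$ to $\ka_2$ times the square of $(2,0)$. Since $C_\ka^2+\ka S_\ka^2=1$,
this gives $x_k^2=x_i^2+x_j^2+2x_ix_jC_k$, which is again the first line. The
second line follows by self-duality.

\subsection{Some historical comments}

Closure arguments for polygons have been given in many individual geometries.
In the hyperbolic plane, Buser \cite[Chapter 2]{Buser} obtains the triangle
formulas from a product of six standard motions. Tan, Wong and Zhang
\cite{TWZ}, and recently Ma and Xie \cite{MaXie}, follow side isometries around
right-angled hexagons in real and complex hyperbolic spaces. Theorem 1 as
proved here is a close relative of these arguments and of \cite{DH}, in a form
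that requires neither a nondegenerate metric nor the tracking of a moving
figure. Dydak \cite[Proposition 18.21]{Dydak} proves a version of the point
loop equation in his axiomatic treatment of the classical planes.

For the nine planes together, Popa \cite[\S2.1]{Popa} derives the scalar laws
by placing a triangle in several standard positions and eliminating variables.
Ortega and Santander \cite{OS} carry the method of \cite{HOS}, loop equations
first and basic identity afterwards, to spaces of complex hermitian type.

\section{Concluding remarks}

The argument of Section 3 applies to any group with two one-parameter subgroups
that intersect trivially. In particular $P$ may be replaced by $P_2$, since the
first column of $e^{tP_2}$ shows in the same way that $e^{\R P_2}\cap H=\{1\}$.
This gives both theorems for triangles with three sides of the second
(space-like) kind. The number three is also inessential, as a polygon with $n$
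sides has $2n$ frames whose successive quotients cancel.

Our subject has been the basic identity and its equivalent forms. We have not
revisited the later results of \cite{HOS} on choices of three independent
scalar equations, on area formulas, or on orthogonal triangles.

\section*{Appendix: The compatibility conditions and the galilean plane}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Nothing in this Appendix is needed for the proofs above. Passing from points
and lines to their generators turns (\ref{def}) into the \emph{compatibility
conditions} of \cite{HOS}:
\begin{equation}\label{compat}
\begin{array}{ll}
P_b=e^{CJ_C}P_ae^{-CJ_C},\qquad&J_A=e^{bP_b}J_Ce^{-bP_b},\\[2pt]
P_c=e^{-AJ_A}P_be^{AJ_A},&J_B=e^{cP_c}J_Ae^{-cP_c},\\[2pt]
P_a=e^{BJ_B}P_ce^{-BJ_B},&J_C=e^{-aP_a}J_Be^{aP_a}.
\end{array}
\end{equation}
That paper regards them as an implicit definition of sides and angles. For a
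given triangular loop, this definition agrees with (\ref{def}). To see this,
note that the commutation relations give
\begin{equation}\label{ad}
e^{tJ}Pe^{-tJ}=C_{\ka_2}(t)P+S_{\ka_2}(t)P_2,\qquad
e^{tP}Je^{-tP}=C_{\ka_1}(t)J-S_{\ka_1}(t)P_2 .
\end{equation}
So $e^{tJ}$ commutes with $P$ only if $e^{tJ}=1$, and $e^{tP}$ commutes with
$J$ only if $e^{tP}=1$. Conjugating by the appropriate frame, we see that each
condition in (\ref{compat}) determines the rotation or translation occurring in
it. That motion is therefore the one in (\ref{def}).

However, (\ref{compat}) alone does not imply (\ref{basic}). Let
$\ka_1=\ka_2=0$, so that $P_2$ is central, and put
\[
\begin{array}{lll}
P_a=P,\quad&P_b=P+CP_2,\quad&P_c=P-BP_2,\\[2pt]
J_C=J,&J_A=J-bP_2,&J_B=J-aP_2 .
\end{array}
\]
By (\ref{ad}) these are conjugates of $P$ and $J$, and they satisfy
(\ref{compat}) whenever $a=b+c$ and $A=B+C$. But (\ref{basic}) also requires
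$bC=cB$, by the entry $(2,0)$ of (\ref{laws}). Thus $(a,b,c)=(2,1,1)$ and
$(A,B,C)=(3,1,2)$ satisfy the compatibility conditions and violate the
identity. These data do not come from a triangle.

The step affected is in \cite[\S3.1]{HOS}, where an element commuting with both
$P_a$ and $J_C$ is concluded to be $1$. In the galilean group every $e^{tP_2}$
has this property. The theorems of \cite{HOS} remain true, and that step can be
repaired with the observation, made earlier in the same subsection, that the
product of the three translations fixes the base vertex. In the present proof
the question does not arise, because (\ref{def}) refers to the points and lines
themselves.

\end{document}
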